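# A short proof of Wright's expansion for partitions into powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the complete asymptotic expansion of the number of partitions of $n$ into $k$th powers, including the closed formula for its coefficients. The bound for the generating function away from $q=1$, previously obtained by Diophantine approximation and a division into cases, follows from a single finite-difference identity. The same proof gives Wright's sharper formula with exponentially small relative error.

## 1. The theorem and what is new

Fix an integer $k\ge1$, and let $p(n)$ be the number of partitions of $n$ into $k$th powers. With $B_j$ the Bernoulli numbers, put

$$c=\tfrac1k\,\Gamma(1+\tfrac1k)\,\zeta(1+\tfrac1k),\qquad a=c^{k/(k+1)},\qquad h=-\frac{B_{k+1}}{2(k+1)}.$$

For large $n$, put

$$N=n+h,\qquad U=aN^{1/(k+1)},\qquad \mathcal M(n)=\frac{U\,e^{(k+1)U}}{(2\pi)^{(k+1)/2}(1+\frac1k)^{1/2}N^{3/2}}.$$

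Finally, let

$$\mu=\binom{-1/k}{2}=\frac{k+1}{2k^2},\qquad S(x)=\frac{(1+x)^{-1/k}-1+x/k}{\mu x^2}=1+O(x).$$

We write $[x^j]$ for the coefficient of $x^j$.

**Theorem 1 (Wright).** *For each integer $R\ge1$, as $n\to\infty$,*

$$p(n)=\mathcal M(n)\left(1+\sum_{r=1}^{R-1}\frac{Q_r}{(kU)^r}+O_{k,R}\big(n^{-R/(k+1)}\big)\right),$$

*where*

$$Q_r=r!\binom{-1/2}{r}\mu^{-r}\,[x^{2r}]\,(1+x)^{1/2}S(x)^{-r-1/2}.$$

This is the main theorem of O'Sullivan's paper together with its coefficient formula [O, Theorems 1.1 and 1.2].

### Previous proofs

Hardy and Ramanujan [HR] stated the leading term. Wright [W1, W2] proved Theorem 1, and sharper results, using transformation formulas at all roots of unity and generalized Bessel functions. Vaughan [V], for $k=2$, and Gafni [G] gave proofs by the Hardy–Littlewood method.

The simplest earlier proofs known to me use the saddle-point method. They are due to Tenenbaum, Wu and Li [TWL], Debruyne and Tenenbaum [DT], and O'Sullivan [O], who also derives the formula for $Q_r$. Their main difficulty is to bound the generating function away from $q=1$.

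- The bound in [TWL, Lemma 2.3] saves an exponential factor. Its proof has four cases and uses Dirichlet approximation, estimates for complete exponential sums, and Weyl's inequality.
- The bound in [DT, Lemma 3.1] and [O, Proposition 2.1] avoids exponential sums. It still needs Dirichlet approximation and four cases, and it saves only an arbitrary fixed power.

The 2026 proof of the leading term by Fernández and Maciá [FM] quotes the bound from [TWL].

### What is new

The theorems in this paper are known. The contribution is a simpler proof, in three steps.

1. **Away from $q=1$.** Lemma 1 proves the full bound of [TWL] without rational approximation, exponential sum estimates or cases. We exhibit one part whose phase is not too small, and a finite-difference identity turns it into a positive proportion of such parts. This is the main new step.
2. **Near $q=1$.** Lemma 2 subtracts one elementary function, after which the Euler–Maclaurin formula has at most one nonzero correction term. It needs no Mellin transform, Stirling formula or continuation of $\zeta$.
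3. **The central integral.** Lemma 3 obtains the expansion, its remainder and the formula for $Q_r$ from one Taylor expansion on a fixed interval. It replaces the shrinking window and the De Moivre polynomial computations of [O, §2.3 and Theorem 3.1].

The only results quoted in the proof of Theorem 1 are the Euler–Maclaurin formula, Euler's product for $\sinh$, and basic complex analysis. The proof occupies §§2–5. In §6 we deduce Wright's exponentially precise formula, which is not proved in [TWL], [DT] or [O], and the inequalities of [O, Theorem 1.3].

Several ideas are borrowed. Identity (2) below is used in a similar way in the self-correction of polynomials [L, GLRSW]. Euler–Maclaurin summation is applied to this generating function in [Z, FM]. Lemma 3 is a case of Perron's formula, and its proof follows his idea of expanding with the Gaussian variable held fixed [P]. The explicit line of integration in §5 is the one used in [O].

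### Notation

Implied constants depend only on $k$, and on $R$ where it appears. The letter $\kappa$ denotes a positive constant depending only on $k$, which may change from line to line. Powers and logarithms take principal values. For $\operatorname{Re}s>0$, set

$$\Phi(s)=-\sum_{\ell\ge1}\log\big(1-e^{-\ell^ks}\big)=\sum_{\ell,j\ge1}\frac{e^{-j\ell^ks}}{j},$$

so that $e^{\Phi(s)}=\sum_{n\ge0}p(n)e^{-ns}$.

## 2. Away from $q=1$

**Lemma 1.** *Let $0<\sigma\le1$ and $0<|t|\le\pi$, and put $\eta=\min\{1,|t|/(\pi\sigma)\}$. Then*

$$\Phi(\sigma)-\operatorname{Re}\Phi(\sigma+it)\gg\eta^2\sigma^{-1/k}.$$

*Proof.* Let $w(\ell)=|\sin(\ell^kt/2)|$. Keeping only the terms with $j=1$,

$$\Phi(\sigma)-\operatorname{Re}\Phi(\sigma+it)=\sum_{\ell,j\ge1}\frac{e^{-j\ell^k\sigma}}{j}\big(1-\cos(j\ell^kt)\big)\ge2\sum_{\ell\ge1}e^{-\ell^k\sigma}w(\ell)^2.\tag{1}$$

Put $M=\lfloor\sigma^{-1/k}\rfloor$ and $d=\lfloor(\pi\eta/|t|)^{1/k}\rfloor$. Since $\pi\eta/|t|=\min\{\pi/|t|,1/\sigma\}$, we have $1\le d\le M$. Since $\lfloor x\rfloor\ge x/2$ for $x\ge1$, we also have $2^{-k}\pi\eta\le d^k|t|\le\pi$. Hence $w(d)\ge2^{-k}\eta$.

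The $(k+1)$st difference of $x^k$ vanishes, so for every $m\ge1$,

$$d^k=\sum_{j=1}^{k+1}(-1)^{j-1}\binom{k+1}{j}(d+jm)^k.\tag{2}$$

The inequality $|\sin(x\pm y)|\le|\sin x|+|\sin y|$ therefore gives

$$w(d)\le2^{k+1}\max_{1\le j\le k+1}w(d+jm).$$

Square this and sum over $1\le m\le M$. For each fixed $j$, the integers $d+jm$ are distinct and at most $(k+2)M$. Thus

$$4^{-k}\eta^2M\le(k+1)4^{k+1}\sum_{1\le\ell\le(k+2)M}w(\ell)^2.$$

In this range $e^{-\ell^k\sigma}\ge e^{-(k+2)^k}$. As $M\ge\frac12\sigma^{-1/k}$, the lemma follows from (1). ∎

## 3. Near $q=1$

We use the Euler–Maclaurin formula in the following form. If $f$ is smooth on $[0,\infty)$, and $f$ and each of its derivatives are $O(x^{-2})$ at infinity, then for every $J\ge1$,

$$\left|\sum_{m\ge1}f(m)-\int_0^\infty f(x)\,dx+\frac{f(0)}2+\sum_{j=1}^J\frac{B_{2j}}{(2j)!}f^{(2j-1)}(0)\right|\le\int_0^\infty|f^{(2J)}(x)|\,dx.\tag{3}$$

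**Lemma 2.** *As $s\to0$ with $|\arg s|\le\pi/4$,*

$$\Phi(s)=kc\,s^{-1/k}+\frac12\log\frac{s}{(2\pi)^k}+hs+O\big(e^{-\kappa|s|^{-1/k}}\big).$$

*Proof.* Put $\tau=s^{1/k}$. For $|\arg z|<\pi/(2k)$, define

$$F(z)=-\log\big(1-e^{-z^k}\big)-\frac k2\log(1+z^{-2}).$$

The logarithmic singularities at $0$ cancel. Indeed, for small $z>0$,

$$F(z)=\frac{z^k}{2}-\log\frac{\sinh(z^k/2)}{z^k/2}-\frac k2\log(1+z^2).$$

So $F$ extends holomorphically to $|z|<1$, with $F(0)=0$, and $F(z)-z^k/2$ is even there.

We have $F(z)\ll(1+|z|)^{-2}$ on the union of the disc $|z|\le1/2$ and the sector $|\arg z|\le\pi/(3k)$. This union contains a disc of some fixed radius $\varepsilon>0$ about every point with $|\arg z|\le\pi/(4k)$. At such points, Cauchy's estimate gives

$$F^{(j)}(z)\ll j!\,\varepsilon^{-j}(1+|z|)^{-2},\qquad\text{uniformly in }j\ge0.$$

Apply (3) to $f(x)=F(\tau x)$ with $J=\lfloor\varepsilon/(4|\tau|)\rfloor$, which exceeds $k$ for small $s$. The right side of (3) is

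$$\ll(2J)!\,\varepsilon^{-2J}|\tau|^{2J-1}\le4^{-J}|\tau|^{-1}\ll e^{-\kappa/|\tau|}.$$

Only $z^k/2$ contributes to the odd derivatives of $F$ at $0$, so the sum over $j$ in (3) equals $-hs$. (For even $k$, both are zero.) Rotating the ray of integration,

$$\tau\int_0^\infty f(x)\,dx=\sum_{j\ge1}\frac1j\int_0^\infty e^{-jx^k}dx-\frac k2\int_0^\infty\log(1+x^{-2})\,dx=kc-\frac{k\pi}2.$$

Thus (3) says that

$$\Phi(s)-\frac k2\sum_{m\ge1}\log\Big(1+\frac1{m^2\tau^2}\Big)=\frac{kc-k\pi/2}{\tau}+hs+O\big(e^{-\kappa/|\tau|}\big).$$

Euler's product $\sinh(\pi u)=\pi u\prod_{m\ge1}(1+u^2/m^2)$ gives

$$\sum_{m\ge1}\log\Big(1+\frac1{m^2\tau^2}\Big)=\frac\pi\tau+\log\frac{\tau}{2\pi}+\log\big(1-e^{-2\pi/\tau}\big)$$

for $\tau>0$, and hence for $\operatorname{Re}\tau>0$ by analytic continuation. In our sector the last term is $O(e^{-\kappa/|\tau|})$. Combining the last two displays proves the lemma. ∎

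## 4. The central integral

The Taylor coefficients of $S$ are $\binom{-1/k}{j+2}/\binom{-1/k}{2}$. They have modulus at most $1$, because $1/k\le1$. Therefore

$$\operatorname{Re}S(x)\ge1-\sum_{j\ge1}3^{-j}=\tfrac12\qquad(|x|\le\tfrac13).\tag{4}$$

**Lemma 3.** *For $\lambda\ge1$ and each integer $R\ge1$,*

$$I(\lambda):=\int_{-1/6}^{1/6}(1+iy)^{1/2}e^{-\lambda y^2S(iy)}\,dy=\sqrt{\frac\pi\lambda}\left(\sum_{r=0}^{R-1}Q_r\Big(\frac\mu\lambda\Big)^r+O(\lambda^{-R})\right).$$

*Proof.* For real $v$, expand in $x$:

$$H(v,x):=(1+x)^{1/2}e^{-v^2S(x)}=\sum_{j\ge0}H_j(v)x^j.$$

By (4), $|H(v,x)|\le2e^{-v^2/2}$ for $|x|\le1/3$. Cauchy's estimate gives $|H_j(v)|\le2\cdot3^je^{-v^2/2}$. It follows that, for all real $v$ and $y$,

$$\mathbf 1_{|y|\le1/6}\,H(v,iy)=\sum_{j=0}^{2R-1}H_j(v)(iy)^j+O\big(y^{2R}e^{-v^2/2}\big).$$

Indeed, for $|y|\le1/6$ the tail is bounded by a geometric series. For $|y|>1/6$ the left side is zero, and each term of the sum is absorbed by the error term.

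Set $y=v/\sqrt\lambda$ and integrate over $v\in\mathbb R$:

$$\sqrt\lambda\,I(\lambda)=\sum_{j=0}^{2R-1}i^j\lambda^{-j/2}\int_{\mathbb R}v^jH_j(v)\,dv+O(\lambda^{-R}).$$

Each $H_j$ is even, so the terms with $j$ odd vanish. For $j=2r$, Cauchy's formula on $|x|=1/3$ and Fubini's theorem let us integrate before taking the coefficient:

$$\begin{aligned}\int_{\mathbb R}v^{2r}H_{2r}(v)\,dv&=[x^{2r}]\,(1+x)^{1/2}\int_{\mathbb R}v^{2r}e^{-v^2S(x)}\,dv\\&=\Gamma(r+\tfrac12)\,[x^{2r}]\,(1+x)^{1/2}S(x)^{-r-1/2}.\end{aligned}$$

Since $(-1)^r\Gamma(r+\frac12)=\sqrt\pi\,r!\binom{-1/2}{r}$, the lemma follows. ∎

## 5. Proof of Theorem 1

Take $\sigma=U/N$, so that $N\sigma=c\sigma^{-1/k}=U$ and $\sigma\to0$ as $n\to\infty$. With $s=\sigma(1+iy)$, Cauchy's formula reads

$$p(n)=\frac{\sigma}{2\pi}\int_{-\pi/\sigma}^{\pi/\sigma}e^{\Phi(s)+ns}\,dy.$$

Put

$$\lambda=\mu kU=\tfrac12\big(1+\tfrac1k\big)U,\qquad K=(2\pi)^{-k/2}\sigma^{1/2}e^{(k+1)U}.$$

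By the definition of $S$,

$$Ns+kc\,s^{-1/k}=U\big(1+iy+k(1+iy)^{-1/k}\big)=(k+1)U-\lambda y^2S(iy).\tag{5}$$

For $|y|\le1/6$, Lemma 2 together with (4) and (5) gives

$$e^{\Phi(s)+ns}=K\Big((1+iy)^{1/2}e^{-\lambda y^2S(iy)}+O(e^{-\kappa U})\Big).$$

In particular, $e^{\Phi(\sigma)+n\sigma}\ll K$. For $1/6<|y|\le\pi/\sigma$, Lemma 1 applies with $\eta\ge1/(6\pi)$ and gives

$$\big|e^{\Phi(s)+ns}\big|\le e^{\Phi(\sigma)+n\sigma-\kappa U}\ll Ke^{-\kappa U}.$$

The range of integration has length $2\pi/\sigma\ll U^k$. After decreasing $\kappa$, we obtain

$$p(n)=\frac{\sigma K}{2\pi}\Big(I(\lambda)+O(e^{-\kappa U})\Big).\tag{6}$$

Now apply Lemma 3, noting that

$$\frac{\sigma K}{2\pi}\sqrt{\frac\pi\lambda}=\mathcal M(n),\qquad\frac\mu\lambda=\frac1{kU},\qquad\lambda\asymp n^{1/(k+1)},\qquad Q_0=1.$$

This proves Theorem 1. ∎

## 6. Two further consequences

Formula (6) also contains Wright's sharper result [W1, Theorem 1]. Let

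$$\phi(z)=\sum_{j\ge0}\frac{z^j}{j!\,\Gamma(j/k-1/2)}.$$

**Theorem 2 (Wright).** *As $n\to\infty$,*

$$p(n)=\frac{\phi(kcN^{1/k})}{(2\pi)^{k/2}N^{3/2}}\Big(1+O\big(e^{-\kappa n^{1/(k+1)}}\big)\Big).$$

*Proof.* Hankel's formula states that $1/\Gamma(z)=\frac1{2\pi i}\int e^uu^{-z}\,du$, on a contour running counterclockwise around the negative real axis. Insert this in the series and put $u=U\xi$. Since $cN^{1/k}=U^{1+1/k}$, dominated convergence gives

$$\phi(kcN^{1/k})=\frac{U^{3/2}}{2\pi i}\int_{\mathcal C}\xi^{1/2}e^{U(\xi+k\xi^{-1/k})}\,d\xi.$$

Here we take $\mathcal C$ to be the polygonal path through $-\infty-2i$, $1-2i$, $1+2i$, $-\infty+2i$.

By (5), the segment $\xi=1+iy$, $|y|\le1/6$, contributes $ie^{(k+1)U}I(\lambda)$ to the integral. On the rest of $\mathcal C$ we have $|\xi|^2\ge37/36$, so $\operatorname{Re}(k\xi^{-1/k})\le k-\kappa$. For $U\ge1$, that part has modulus at most

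$$e^{(k+1-\kappa)U}\int_{\mathcal C}|\xi|^{1/2}e^{\operatorname{Re}\xi-1}\,|d\xi|\ll e^{(k+1-\kappa)U}.$$

Thus $(2\pi)^{-k/2}N^{-3/2}\phi(kcN^{1/k})$ satisfies the same estimate (6) as $p(n)$. Since $I(\lambda)\asymp U^{-1/2}$ by Lemma 3, the theorem follows. ∎

Finally, we recover O'Sullivan's strengthening of Ulas's conjectures [O, Theorem 1.3].

**Corollary 3 (O'Sullivan).** *For all sufficiently large $n$,*

$$2p(n)<\big(p(n+1)+p(n-1)\big)(1-n^{-2}),\qquad p(n)^2>p(n+1)\,p(n-1)\,(1+n^{-2}).$$

*Proof.* Put $\alpha=1/(k+1)$. Theorem 1 with $R=3(k+1)$ gives $\log p(n)=\psi(N)+O(N^{-3})$, where

$$\psi(x)=(k+1)ax^\alpha-(\tfrac32-\alpha)\log x+P(x^{-\alpha})$$

for a real polynomial $P$. Differentiating this explicit function,

$$\psi'(x)\sim ax^{\alpha-1},\qquad\psi''(x)\sim-(1-\alpha)ax^{\alpha-2},\qquad\psi'''(x)\ll x^{\alpha-3}.$$

By Taylor's formula,

$$\log\frac{p(n\pm1)}{p(n)}=\pm\psi'(N)+\tfrac12\psi''(N)+O(N^{\alpha-3}).$$

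Exponentiating, we find

$$\frac{p(n+1)+p(n-1)}{2p(n)}-1\sim\frac{a^2}{2}\,n^{2\alpha-2},\qquad1-\frac{p(n+1)p(n-1)}{p(n)^2}\sim(1-\alpha)a\,n^{\alpha-2}.$$

Both right sides are positive and of larger order than $n^{-2}$, which gives the two inequalities. ∎
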